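\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\bu{\mathbf u}
\newcommand\bv{\mathbf v}
\newcommand\bw{\mathbf w}
\newcommand\be{\mathbf e}
\newcommand\bd{\mathbf d}
\newcommand\eps{\varepsilon}
\newcommand\cG{\mathcal G}
\newcommand\cE{\mathcal E}
\newcommand\cR{\mathcal R}
\newcommand\SO{\mathrm{SO}}
\newcommand\diag{\operatorname{diag}}
\newcommand\rank{\operatorname{rank}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\pair[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The generalized Euler--Poinsot equations with an arbitrary real coupling matrix: all integrable cases and their explicit solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

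\begin{document}
\maketitle

\begin{abstract}
An asymmetric Euler top with angular momentum $M$ drives the generalized Poisson equations $\dot\gamma=\gamma\times bM$. We find all real matrices $b$, diagonal or not, for which this system has an additional meromorphic or real analytic first integral, or is solvable by quadratures. Apart from the trivial case $\rank b\le1$, they form families labelled by two odd integers $k,l$. The cases of Borisov and Tsygvintsev are those with $k=l$.

For every pair $k,l$ we construct a polynomial integral of degree $\max(k,l)$ in $M$ and show that this degree is minimal. We then write the general solution as a product of elementary rotations and of one matrix built from Hermite's solution of the Lam\'e equation of index one.
\end{abstract}

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{EP}
\dot M=M\times aM,\qquad \dot\gamma=\gamma\times bM,\qquad M,\gamma\in\R^3,
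\end{equation}
where $a=\diag(a_1,a_2,a_3)$, $a_1<a_2<a_3$, and $b$ is any real $3\times3$ matrix. The first equation describes a free rigid body. The second, read as a linear system with given coefficients $M(t)$, will be called the Poisson equations. The functions
\[
H_1=\pair M{aM},\qquad H_2=\pair MM,\qquad H_3=\pair\gamma\gamma
\]
are first integrals. We call a first integral \emph{additional} if it is functionally independent of them. The flow preserves volume, so one additional integral makes \eqref{EP} integrable in the Euler--Jacobi sense.

For diagonal $b$, Borisov and Tsygvintsev \cite{BT} applied the Kovalevskaya test to \eqref{EP} and arrived at the condition
\begin{equation}\label{BTc}
k^2a_{32}a_{13}a_{21}+b_1^2a_{32}+b_2^2a_{13}+b_3^2a_{21}=0,\qquad a_{ij}=a_i-a_j,\quad k\text{ odd}.
\end{equation}
Under it they found an additional polynomial integral. Fedorov, Maciejewski and Przybylska \cite{FMP} proved that the solutions are then single-valued. Their main result is a solution in sigma functions at the points $b=ka$ of the quadrics \eqref{BTc}. It is expressed through the Abel images of the roots of three polynomials of degree $k$. The cases $k=1$ and $k<0$ need separate treatment there, and asymptotic motions are excluded.

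We settle both the integrability problem and the integration problem for every real $b$. Put
\[
\bu=\frac{b\be_1}{\sqrt{a_{21}a_{31}}}+\frac{b\be_3}{\sqrt{a_{31}a_{32}}},\qquad
\bv=\frac{b\be_1}{\sqrt{a_{21}a_{31}}}-\frac{b\be_3}{\sqrt{a_{31}a_{32}}},\qquad
\bw=\frac{b\be_2}{\sqrt{a_{21}a_{32}}},
\]
where $\be_1,\be_2,\be_3$ is the standard basis. Theorem \ref{class} shows that, for $\rank b\ge2$, the system is integrable if and only if
\begin{equation}\label{cond}
\pair\bu\bw=\pair\bv\bw=0,\qquad |\bu|^2-|\bw|^2=k^2,\qquad |\bv|^2-|\bw|^2=l^2
\end{equation}
with positive odd integers $k,l$. If $k=l$, the columns of $b$ are orthogonal. A constant rotation of $\gamma$ then makes $b$ diagonal, and \eqref{cond} becomes \eqref{BTc}. The families with $k\ne l$ are, to our knowledge, new. Theorem \ref{poly} gives the additional integral in all these cases. Theorem \ref{sol} gives the general solution along every non-stationary motion of the top, asymptotic ones included. It uses a single point of the elliptic curve, whatever $k$ and $l$ are.

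Several tools come from earlier work. The monodromy obstruction to integrability is Ziglin's \cite{Z1}. So is the idea of reaching real analytic integrals through complex loops lying near a real separatrix \cite{Z2}; see also \cite{MP}. We turn the Poisson equations into a Fuchsian system with four poles, and a related reduction to Heun's equation, for a spin in a particular elliptic field, appears in \cite{Iv}. Under \eqref{cond}, the rank two form of our system has four half-integer exponent differences. Such systems are known to be solvable: see Hitchin \cite{Hi} for the basic case, and Takemura \cite{Ta}, who proves that for generic accessory parameters there is a solution of Hermite--Krichever form. Our closed formula uses a real version of the Schlesinger transformations \cite{JM}, which does not degenerate on any non-stationary real motion.

\section{General properties of the equations}

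Introduce the coordinates $p,q,r$ by
\[
p+q=\sqrt{a_{21}a_{31}}\,M_1,\qquad r=\sqrt{a_{21}a_{32}}\,M_2,\qquad p-q=\sqrt{a_{31}a_{32}}\,M_3 .
\]
Then \eqref{EP} reads
\begin{equation}\label{pqr}
\dot p=rp,\quad \dot q=-rq,\quad \dot r=q^2-p^2,\qquad
\dot\gamma=\gamma\times\Omega,\quad \Omega=p\bu+q\bv+r\bw .
\end{equation}
In place of $H_1,H_2$ we use $N=p^2+q^2+r^2$ and $h=pq$, for which
\begin{equation}\label{Nh}
N+2h=a_{21}(a_3H_2-H_1),\qquad N-2h=a_{32}(H_1-a_1H_2).
\end{equation}
The separatrices of the top lie in $h=0$. The equations \eqref{pqr}, as well as $N$ and $h$, are unchanged by the substitution
\begin{equation}\label{swap}
(p,q,r)\to(q,p,-r),\qquad (\bu,\bv,\bw)\to(\bv,\bu,-\bw).
\end{equation}
Multiplying $M$ by a nonzero constant only rescales time. A constant rotation of $\gamma$ rotates $\bu,\bv,\bw$ together.

For a real or complex vector $X$ we write $X_\pm=X_1\pm iX_2$, so that
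\begin{equation}\label{cross}
(X\times Y)_\pm=\pm i(X_3Y_\pm-Y_3X_\pm),\qquad (X\times Y)_3=\frac{X_-Y_+-X_+Y_-}{2i}.
\end{equation}

A first integral $F$ is additional exactly when it is not invariant under rotations of $\gamma$. Indeed, an invariant integral is locally a function of the four variables $M,H_3$, and a nonzero vector field in dimension four has at most three independent integrals. The converse is clear.

The case $\rank b\le1$ is elementary. Here $bM=f(M)\be$ with a linear form $f$ and a unit vector $\be$. The function $\pair\be\gamma$ is an integral, and $\gamma$ turns about $\be$ through the angle $-\int f\,dt$.

We label the periodic motions by a number $\eps$, $0<|\eps|<1$, such that $h/N=\eps/(1+\eps^2)$. By \eqref{Nh}, it is related to $c=H_1/H_2$ by
\[
\Big(\frac{1-\eps}{1+\eps}\Big)^2=\frac{a_{32}(c-a_1)}{a_{21}(a_3-c)} .
\]
This relation is a homeomorphism between $a_1<c<a_3$ and $-1<\eps<1$, and $c=a_2$ corresponds to $\eps=0$. Let $E_\eps\subset\C^3$ be the affine elliptic curve $N=1$, $h=\eps/(1+\eps^2)$.

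\begin{lemma}\label{fuchs}
The quotient of $E_\eps$ by $M\to-M$ is the Riemann sphere without the points $x=\pm i,\pm i\eps$. On it the Poisson equations become
\begin{equation}\label{F}
\frac{d\gamma}{dx}=\gamma\times W,\qquad
W=\frac{\bu-x\bw}{x^2+1}+\frac{\eps\bv+x\bw}{x^2+\eps^2}.
\end{equation}
\end{lemma}

\begin{proof}
Set
\begin{equation}\label{par}
(p,q,r)=\frac1y\big(x^2+\eps^2,\ \eps(x^2+1),\ (1-\eps^2)x\big),\qquad
y^2=(1+\eps^2)(x^2+1)(x^2+\eps^2).
\end{equation}
Substitution gives $N=1$ and $h=\eps/(1+\eps^2)$, and $x=(p-\eps q)/r$. So \eqref{par} is a birational map, hence an isomorphism of the smooth completions. The points at infinity of $E_\eps$ correspond to $y=0$, and $M\to-M$ corresponds to $y\to-y$. The equation $\dot p=rp$ gives $\dot x=y/(1+\eps^2)$. Therefore
\[
p\,dt=\frac{dx}{x^2+1},\qquad q\,dt=\frac{\eps\,dx}{x^2+\eps^2},\qquad
r\,dt=\frac{x\,dx}{x^2+\eps^2}-\frac{x\,dx}{x^2+1}.\qedhere
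\]
\end{proof}

The point $x=\infty$ is an ordinary point of \eqref{F}, and we take it as the base point. Above it lie the points $\pm M_*$, where $M_*$ has the coordinates $(p,q,r)=(1,\eps,0)/\sqrt{1+\eps^2}$. Let $\cG_\eps\subset\SO(3,\C)$ be the Zariski closure of the monodromy group of \eqref{F}, and put
\[
\cE=\{\eps\in(-1,1)\setminus\{0\}:\ \cG_\eps\ne\SO(3,\C)\}.
\]

\begin{lemma}\label{group}
If $\eps\in\cE$, then every element of $\cG_\eps$ is diagonalizable, and the $60$th powers of any two elements commute.
\end{lemma}

\begin{proof}
The coefficients of \eqref{F} are real, so conjugate loops have conjugate monodromy matrices. Hence the Lie algebra of $\cG_\eps$ is the complexification of a proper subalgebra of $(\R^3,\times)$, that is, of zero or of a real line.

In the first case $\cG_\eps$ is finite. It is then cyclic, dihedral, or isomorphic to $A_4$, $S_4$ or $A_5$, and the claims follow. In the second case $\cG_\eps$ preserves the line. Its elements are then complex rotations about this line, which are diagonalizable and commute, or involutions reversing it.
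\end{proof}

\section{Classification of the integrable cases}

The necessity of \eqref{cond} rests on the following statement, which is proved in Appendix 2.

\begin{proposition}\label{key}
Let $\rank b\ge2$.

1) For all small $\eps>0$, the monodromy group of \eqref{F} has an element of infinite order.

2) If $\cE$ has a limit point in $(-1,1)$, then \eqref{cond} holds with odd $k,l$.
\end{proposition}

Let $\Sigma$ be the set $H_1=a_2$ on the sphere $H_2=1$. It consists of the unstable permanent rotations and their separatrices. We say that the Poisson equations are solvable by quadratures if all their solutions are Liouvillian over the field $\C(M_1(t),M_2(t),M_3(t))$.

\begin{theorem}\label{class}
For a real matrix $b$ with $\rank b\ge2$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] Condition \eqref{cond} holds with positive odd integers $k,l$.
\item[(b)] System \eqref{EP} has an additional polynomial integral.
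\item[(c)] System \eqref{EP} has an additional integral meromorphic on $\C^6$.
\item[(d)] For some connected neighborhood $U\subset S^2$ of $\Sigma$, the restriction of \eqref{EP} to $H_2=H_3=1$ has a real analytic integral on $U\times S^2$ that is independent of $H_1$.
\item[(e)] The Poisson equations are solvable by quadratures for a set of values of $c$ with a limit point in $(a_1,a_3)$.
\item[(f)] For every real motion $M(t)$, all solutions of the Poisson equations are meromorphic in $t\in\C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Theorem \ref{poly} below gives (b), (c) and (d), and Theorem \ref{sol} gives (e) and (f). (For stationary $M$, (f) is obvious.) Also (b) implies (c). By Proposition \ref{key}, it remains to deduce from each of (c)--(f) that $\cE$ has a limit point in $(-1,1)$.

\smallskip
(c) Otherwise some interval of values of $\eps$ misses $\cE$. Let $M_0$ be a real point in the corresponding open cone. The monodromy group along the complex phase curve through $M_0$ is conjugate to a subgroup of index at most two in that of \eqref{F}. It is therefore Zariski dense in the connected group $\SO(3,\C)$. Write the integral as $f/g$ with entire $f,g$. Every monodromy matrix $T$ satisfies
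\[
f(M_0,T\gamma)\,g(M_0,\gamma)=f(M_0,\gamma)\,g(M_0,T\gamma).
\]
The Taylor coefficients in $\gamma$ of this identity are polynomial in $T$, so it holds for all $T\in\SO(3,\C)$. Since $M_0$ ranges over an open subset of $\R^3$, it holds for all $M_0\in\C^3$. Thus the integral is not additional, a contradiction.

\smallskip
(d) The map $M\mapsto M/\sqrt N$ preserves orbits. So we may assume that the integral $F$ is defined for $M$ in $U=\{N=1,\ |h|<\delta\}$. It is not a function of $M$ alone. Hence, for some $m\ge1$, its projection $F_m(M,\cdot)$ to the space $V_m$ of harmonic homogeneous polynomials of degree $m$ in $\gamma$ is not identically zero.

The flow acts on $\gamma$ by rotations, so $F_m$ is again an analytic integral. So is $F_m(-M,\gamma)$, and we may take $F_m$ even or odd in $M$. Being polynomial in $\gamma$, it extends to a holomorphic integral on $U_\C\times\C^3$, where $U_\C$ is a neighborhood of $U$ in the complex quadric $N=1$. The arc $\eps\mapsto M_*$ is transversal to the flow, so $F_m$ does not vanish identically on it. Thus $F_m(M_*,\cdot)\ne0$ for all small $\eps>0$.

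The extended real axis and the circle $|x|=\sqrt\eps$ cut the $x$-sphere into four discs with one puncture each. So every loop can be deformed into their union. By \eqref{par}, the real axis lifts to real orbits in $U$, while on the circle
\[
p,q=O(\sqrt\eps),\qquad r=\pm1+O(\eps).
\]
For small $\eps>0$, every such loop therefore lifts to a path in $U_\C$ from $M_*$ to $\pm M_*$. It follows that $\cG_\eps$ preserves the line spanned by $F_m(M_*,\cdot)$ in $V_m\otimes\C$. This is an irreducible $\SO(3,\C)$-module of dimension $2m+1>1$, so $\eps\in\cE$.

\smallskip
(e) We use two standard facts \cite[Chapters 1 and 5]{PS}. The differential Galois group of a Fuchsian system over $\C(x)$ is the Zariski closure of its monodromy group. If all solutions are Liouvillian, the identity component of that group is solvable. The function field of $E_\eps$ is a quadratic extension of $\C(x)$, so every solvable level with $c\ne a_2$ gives a point of $\cE$.

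\smallskip
(f) The monodromy along $E_\eps$ factors through the period lattice and is abelian. Hence every $\eps$ belongs to $\cE$.
\end{proof}

\paragraph{Remark.} The reality of $b$ is essential. If $bM$ takes values in a Borel subalgebra of $\mathrm{so}(3,\C)$, then (e) holds without any arithmetic condition. Also, the theorem does not exclude isolated solvable levels in a non-integrable system.

\section{Polynomial first integrals}

From now on we assume \eqref{cond}. After a rotation of $\gamma$, we have
\begin{equation}\label{data}
\Omega_+=\alpha p+\beta q,\quad \Omega_3=\mu r,\qquad
|\alpha|^2=k^2+\mu^2,\quad |\beta|^2=l^2+\mu^2,
\end{equation}
with $\alpha,\beta\in\C$ and $\mu\in\R$. We call $(\alpha,\beta,\mu)$ a \emph{triple of type} $(k,l)$. For fixed $a$, each type has two continuous parameters, $\mu$ and $\arg(\alpha/\beta)$. The local exponents of the Poisson equations in $t$ are $0,\pm k$ at the poles of $p$, and $0,\pm l$ at those of $q$. For diagonal $b$, in contrast, all four poles have the same exponents.

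By \eqref{swap}, we may suppose in this section that $k\ge l$. For odd $m$ and even $j$ put
\begin{gather*}
K_m=m\,\frac{k^2-m^2}{\mu^2+m^2},\qquad L_m=m\,\frac{l^2-m^2}{\mu^2+m^2},\\
B_j=jN-h\Im\Big(\frac{\alpha\bar\beta}{\mu+i(j-1)}+\frac{\bar\alpha\beta}{\mu+i(j+1)}\Big).
\end{gather*}
Define real polynomials $g_j(N,h)$ by $g_{k+1}=0$, $g_{k-1}=1$ and
\begin{equation}\label{rec}
K_{j-1}g_{j-2}+B_jg_j+h^2L_{j+1}g_{j+2}=0,\qquad j=k-1,k-3,\dots,2 .
\end{equation}
Here each $K_{j-1}$ is a nonzero constant, and $g_j$ is homogeneous of degree $(k-1-j)/2$. Finally, for $j=0,2,\dots,k-1$ set
\[
Y_j=g_jp^j,\qquad Y_{-j}=\lambda_jg_jq^j,\qquad
\lambda_j=\frac{L_1L_3\cdots L_{j-1}}{K_1K_3\cdots K_{j-1}},\quad \lambda_0=1 .
\]

\begin{theorem}\label{poly}
1) The real vector $P(M)$ defined by
\begin{equation}\label{P}
P_+=\sum_j Y_j\Big(\frac{\alpha p}{\mu-i(j+1)}+\frac{\beta q}{\mu-i(j-1)}\Big),\qquad
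P_3=r\sum_jY_j,
\end{equation}
with sums over even $j$, $|j|\le k-1$, is a homogeneous polynomial of degree $k$ and solves the Poisson equations. Hence $H_4=\pair{P(M)}\gamma$ is an additional integral.

2) If $\rank b\ge2$, every additional polynomial integral has degree at least $k$ in $M$.
\end{theorem}

\begin{proof}
1) We have $\dot Y_j=jrY_j$ and $m+i\mu=i(\mu-im)$. This gives $\dot P_++i\mu rP_+=iP_3\Omega_+$. By \eqref{cross}, it remains to prove that $\dot P_3=\Im(\bar P_+\Omega_+)$.

Put $g_{-j}=\lambda_jh^jg_j$ for $0\le j\le k-1$, and $g_j=0$ for $|j|>k-1$. For $p\ne0$ we substitute
\[
q=h/p,\qquad r^2=N-p^2-h^2p^{-2},\qquad Y_j=g_jp^j .
\]
The coefficient of $p^j$ in $\dot P_3$ is then
\[
jNg_j-(j-1)g_{j-2}-(j+1)h^2g_{j+2},
\]
and in $\Im(\bar P_+\Omega_+)$ it is
\[
-\frac{(j-1)|\alpha|^2}{\mu^2+(j-1)^2}\,g_{j-2}+(jN-B_j)g_j-\frac{(j+1)|\beta|^2}{\mu^2+(j+1)^2}\,h^2g_{j+2}.
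\]
Their difference $Z_j$ is the left-hand side of \eqref{rec}. We must show that it vanishes for every even $j$.

For $2\le j\le k-1$ this is the definition of the $g_j$. The quantities $K_m,L_m,B_j$ are odd functions of their indices, and $\lambda_{j+2}K_{j+1}=\lambda_jL_{j+1}$ for $0\le j\le k-3$. These facts give
\[
Z_0=0,\qquad Z_{-j}=-\lambda_jh^jZ_j=0\quad(2\le j\le k-1).
\]
Next, $Z_{k+1}=K_k=0$ and $Z_{-k-1}=-h^{k+1}L_k\lambda_{k-1}$. The last expression contains the factor $L_l=0$, because $l$ is odd and $l\le k$. All other $Z_j$ vanish trivially.

Along $E_\eps$, the function $P_3=r(p^{k-1}+\cdots)$ has a pole of order $k$ at each pole of $p$. In particular $P\not\equiv0$.

\smallskip
2) The components of a polynomial integral that are homogeneous in $M$ and in $\gamma$ are integrals themselves. Let $F$ be an additional one. As the arc $\eps\mapsto M_*$ is transversal to the flow, $F(M_*,\cdot)$ is non-constant on the unit sphere for all small $\eps>0$.

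Take a monodromy matrix $T$ of infinite order, as provided by Proposition \ref{key}. Its square comes from a closed loop on $E_\eps$. So $T^2$ preserves both $F(M_*,\cdot)$ and the nonzero real vector $P(M_*)$. The powers of $T^2$ are Zariski dense in the group of rotations about $P(M_*)$. Hence, for $|\gamma|=1$,
\[
F(M,\gamma)=f(\pair{P(M)}\gamma)
\]
at $M=M_*$, with a non-constant polynomial $f$. Both sides are integrals, so the equality holds for all $M\in E_\eps$. For $\gamma=\be_3$ the right-hand side has a pole of order at least $k$, while the poles of $M$ are simple.
\end{proof}

\section{The case $k=l=1$}

This case is essentially the classical problem solved by Jacobi \cite{Ja}. We need its solution in a form valid for all triples, so we derive it.

Fix a non-stationary real motion of the top; then $N>2|h|$. Formula \eqref{P} gives the solution
\[
P_+=\xi p+\eta q,\quad P_3=r,\qquad \xi=\frac\alpha{\mu-i},\quad \eta=\frac\beta{\mu+i},\quad |\xi|=|\eta|=1 .
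\]
Put
\[
\Lambda=|P|=\sqrt{N+2h\Re(\xi\bar\eta)}>0,\qquad \chi=2h\Im(\xi\bar\eta).
\]
Suppose that $h\ne0$. Since $\dot r^2=(N-r^2)^2-4h^2$, we have
\[
r^2=\wp(\tau)+\tfrac23N,\qquad \tau=t-t_0,
\]
where $t_0\in\C$ and $\wp$ is the Weierstrass function with the roots $-\frac23N$ and $\frac13N\pm2h$. Define a point $z$ by
\begin{equation}\label{z}
\wp(z)=\Lambda^2-\tfrac23N,\qquad \wp'(z)=2i\Lambda\chi .
\end{equation}
These two equations are compatible because $(N-\Lambda^2)^2-4h^2=-\chi^2$.

\begin{proposition}\label{base}
For a triple of type $(1,1)$, the Poisson equations have the solution $G$ with
\begin{equation}\label{G}
G_3=\frac{\sigma(\tau-z)}{\sigma(\tau)}\,e^{(\zeta(z)-i\mu\Lambda)\tau},\qquad
G_\pm=\frac{P_\pm}{r\mp\Lambda}\,G_3 .
\end{equation}
For $h=0$ the same is true with $G_3=(p+q)e^{-i\mu\Lambda t}$. For real $t$,
\[
\cR_0(t)=\Big(\frac{\Im G}{\varrho},\ \frac{\Re G}\varrho,\ \frac P\Lambda\Big),\qquad \varrho=|\Re G(0)|,
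\]
is a fundamental matrix with values in $\SO(3)$.
\end{proposition}

\begin{proof}
The flow preserves cross products, and $P$ is a solution. So there is a nonzero complex solution $G$ with $P\times G=i\Lambda G$ for all $t$. By \eqref{cross}, this relation gives the formulas for $G_\pm$; any singularities they show at real $t$ are removable.

From $\Omega_+=\mu P_+-i(\xi p-\eta q)$ we obtain $P_\mp\Omega_\pm=\mu(\Lambda^2-r^2)+\chi\pm i\dot r$. Therefore
\[
\frac{\dot G_3}{G_3}=\frac1{2i}\Big(\frac{P_-\Omega_+}{r+\Lambda}-\frac{P_+\Omega_-}{r-\Lambda}\Big)
=-i\mu\Lambda+\frac{r\dot r+i\Lambda\chi}{r^2-\Lambda^2}.
\]
For $h\ne0$, the addition theorem for $\zeta$ \cite{WW} shows that the last fraction is
\[
\frac12\,\frac{\wp'(\tau)+\wp'(z)}{\wp(\tau)-\wp(z)}=\zeta(\tau-z)-\zeta(\tau)+\zeta(z).
\]
Integration gives \eqref{G} up to a constant factor. For $h=0$ we use instead $\chi=0$ and $\Lambda^2-r^2=(p+q)^2$.

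Finally, $P\times\Im G=\Lambda\Re G$ and $P\times\Re G=-\Lambda\Im G$. So $\Im G,\Re G,P$ is a right-handed orthogonal frame of real solutions, whose first two vectors have equal length.
\end{proof}

\section{Sigma-function solutions for arbitrary $k$ and $l$}

On the same motion put $D=\sqrt{N^2-4h^2}>0$, and define $\varphi,\psi$ by
\begin{equation}\label{angles}
De^{i\varphi}=N-2p(p-ir),\qquad De^{i\psi}=N-2q(q+ir).
\end{equation}
The first right-hand side is the product of the two factors $r+i(p\pm q)$. They have the moduli $\sqrt{N\pm2h}$ and the logarithmic derivatives $i(p\mp q)$. So $\varphi$ is real and $\dot\varphi=2p$. By \eqref{swap}, $\psi$ is real and $\dot\psi=2q$.

We identify a unit complex number $n$ with the vector $(\Re n,\Im n,0)$, and write $R_n(\theta)$ for the right-handed rotation about it through the angle $\theta$.

\begin{lemma}\label{step}
Let $(\alpha,\beta,\mu)$ be a triple of type $(k,l)$.

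1) If $k\ge3$, put $n=\alpha/(k+i\mu)$ and write $\beta=(\beta_1+i\beta_2)n$ with real $\beta_1,\beta_2$. The substitution $\gamma=R_n(-\varphi)\tilde\gamma$ gives the Poisson equations with the triple of type $(k-2,l)$
\[
\tilde\mu=\frac{N\mu+2h\beta_2}D,\qquad \tilde\alpha=(k-2-i\tilde\mu)n,\qquad
\tilde\beta=\Big(\beta_1+i\,\frac{N\beta_2+2h\mu}D\Big)n .
\]

2) If $l\ge3$, put $n'=\beta/(l-i\mu)$ and write $\alpha=(\alpha_1+i\alpha_2)n'$ with real $\alpha_1,\alpha_2$. The substitution $\gamma=R_{n'}(-\psi)\tilde\gamma$ gives the triple of type $(k,l-2)$
\[
\tilde\mu=\frac{N\mu-2h\alpha_2}D,\qquad
\tilde\alpha=\Big(\alpha_1+i\,\frac{N\alpha_2-2h\mu}D\Big)n',\qquad \tilde\beta=(l-2+i\tilde\mu)n' .
\]
\end{lemma}

\begin{proof}
By \eqref{data}, $|n|=1$. The new angular velocity is $\tilde\Omega=R_n(\varphi)\Omega-2p\,n$. We work in the right-handed frame $(n,in,\be_3)$. The first component of $\Omega$ is $kp+\beta_1q$, so that of $\tilde\Omega$ is $(k-2)p+\beta_1q$.

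The other two components of $\Omega$ form the complex number $\mu(p+ir)+\beta_2q$, which the rotation multiplies by $e^{i\varphi}$. From \eqref{angles},
\[
De^{i\varphi}(p+ir)=-N(p-ir)+2hq,\qquad De^{i\varphi}q=-2h(p-ir)+Nq .
\]
The product is thus $-\tilde\mu(p-ir)+\tilde\beta_2q$, where $\tilde\beta_2=(N\beta_2+2h\mu)/D$. This is the stated triple. Its type is $(k-2,l)$ because $\tilde\beta_2^2-\tilde\mu^2=\beta_2^2-\mu^2$. Part 2) follows by \eqref{swap}.
\end{proof}

The new triples depend on $h/N$, but they are constant along the motion. So the lemma can be iterated.

\begin{theorem}\label{sol}
Let $(\alpha,\beta,\mu)$ be a triple of type $(2s+1,2s'+1)$, and let $M(t)$ be any non-stationary real motion of the top. Apply part 1) of Lemma \ref{step} $s$ times and then part 2) $s'$ times. Let $n_1,\dots,n_s$ and $n'_1,\dots,n'_{s'}$ be the successive axes. Let $(\alpha_0,\beta_0,\mu_0)$ be the final triple, and let $\Lambda,z,\cR_0$ be the objects attached to it in Section 5.

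1) The matrix
\begin{equation}\label{R}
\cR(t)=R_{n_1}(-\varphi)\cdots R_{n_s}(-\varphi)\;R_{n'_1}(-\psi)\cdots R_{n'_{s'}}(-\psi)\;\cR_0(t)\in\SO(3)
\end{equation}
is a fundamental matrix of the Poisson equations. Its entries are Liouvillian and meromorphic in $t$.

2) Let $h\ne0$, and let $2\omega$ be the least positive real period of $\wp$. Over the period $4\omega$ of $M(t)$, the vector $\gamma$ turns about the vector $P(M(0))$ of Theorem \ref{poly} through the angle $\pm\Theta$, where
\[
\Theta=4i\big(z\zeta(\omega)-\omega\zeta(z)\big)-4\mu_0\Lambda\omega .
\]
\end{theorem}

\begin{proof}
The final triple has type $(1,1)$, so \eqref{R} follows from Lemma \ref{step} and Proposition \ref{base}. By \eqref{angles}, the entries of the rotations are polynomials in $p,q,r$. The solutions $G(t)$ and $\overline{G(\bar t)}$ are meromorphic, and the logarithmic derivatives of their nonzero components are rational in $M$. This proves 1).

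The function $r$ is a multiple of a Jacobi sine, and $M$ has twice the real period of $r^2$. The rotations in \eqref{R} and the ratios $G_\pm/G_3$ have the period $4\omega$. The quasi-periodicity of $\sigma$ gives $G(t+4\omega)=e^{i\Theta}G(t)$. So the period map is a rotation with the eigenvalues $1,e^{\pm i\Theta}$, and it fixes the nonzero vector $P(M(0))$.
\end{proof}

\paragraph{Remark.} The matrices $b=\pm ka$ of \cite{FMP} have type $(k,k)$. Formula \eqref{R} therefore treats both signs at once, together with all other real points of the quadrics \eqref{BTc}.

\section{Comparison with the Lam\'e equation}

It is noted in \cite{FMP} that the components of the solutions for $b=ka$ resemble solutions of the Lam\'e equation of index $k$ without satisfying it. Whether the two equations are related is left open there. Theorem \ref{sol} supplies a relation, but with the index one. The function
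\[
\Psi(\tau)=\frac{\sigma(\tau-z)}{\sigma(\tau)}\,e^{\zeta(z)\tau}
\]
is Hermite's solution \cite{WW} of $\Psi''=(2\wp(\tau)+\wp(z))\Psi$. By \eqref{G} and \eqref{R}, in every case \eqref{cond} and on every periodic motion, the Poisson equations have a solution
\[
\gamma(t)=e^{-i\mu_0\Lambda t}\,\Psi(t-t_0)\,Q(M(t))
\]
with a rational vector $Q$. Together with its conjugate and with $P(M)$, it forms a basis of solutions. The integers $k,l$ enter only through $Q$ and the constants $z$ and $\mu_0\Lambda$.

\section*{Appendix 1: An example with $k\ne l$}

Take $a=\diag(1,2,3)$. Then
\[
p=\frac{M_1+M_3}{\sqrt2},\qquad q=\frac{M_1-M_3}{\sqrt2},\qquad r=M_2,\qquad N=|M|^2 .
\]
Let $bM=(3p,q,0)$. This is the triple $(3,i,0)$, of type $(3,1)$. Here $K_1=8$, $B_2=2N$, $g_0=-N/4$ and $\lambda_2=0$. Theorem \ref{poly} gives
\[
4H_4=-q(4p^2+N)\gamma_1+p(4p^2-3N)\gamma_2+r(4p^2-N)\gamma_3 .
\]

Put $2h/N=\sin\delta$ with $|\delta|<\pi/2$. One step of Lemma \ref{step}, with $n=1$, leads to
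\[
\mu_0=\tan\delta,\qquad \xi=ie^{-2i\delta},\qquad \eta=e^{i\delta}.
\]
Hence $\Lambda^2=N(1+\sin\delta\sin3\delta)$ and $\chi=N\sin\delta\cos3\delta$, and $z$ is found from \eqref{z}. The fundamental matrix is $R_1(-\varphi)\cR_0(t)$, where $R_1$ is the rotation about $\be_1$.

\section*{Appendix 2: Proof of Proposition \ref{key}}

For $|\eps|<\rho<1$, let $T_+$ and $T_-$ be the monodromy matrices of \eqref{F} along the boundaries of the upper and lower halves of the disc $\{|x|\ge\rho\}\cup\{\infty\}$. They generate the monodromy group in this disc. Their product $T_0$, in a suitable order, is the monodromy along the circle $|x|=\rho$, joined to $\infty$ by the positive real axis. None of these matrices depends on $\rho$. They are holomorphic in the complex disc $|\eps|<1$, including $\eps=0$.

The residue of $W$ at $x=i$ is $(\bu-i\bw)/2i$, and at $-i$ it is the conjugate vector. The operator $\gamma\mapsto\gamma\times X$ has the eigenvalues $0,\pm i\sqrt{\pair XX}$. Hence, for all $\eps$, the eigenvalues of $T_+$ are $1,e^{\pm\pi i\kappa}$, and those of $T_-$ are $1,e^{\pm\pi i\bar\kappa}$, where
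\begin{equation}\label{kappa}
\kappa^2=|\bu|^2-|\bw|^2-2i\pair\bu\bw .
\end{equation}

Under the hypothesis of part 2), Lemma \ref{group} and the identity theorem show that
\begin{equation}\label{comm}
T_0^{60}\quad\text{and}\quad T_+T_0^{60}T_+^{-1}\quad\text{commute for all }|\eps|<1 .
\end{equation}
We shall deduce that $\kappa$ is an odd integer. By \eqref{kappa}, this is the half of \eqref{cond} that concerns $\bu$. The substitution $x\to-\eps/x$ replaces $(\bu,\bv,\bw)$ by $(\bv,\bu,-\bw)$ in \eqref{F} and does not change $\cE$, so the other half follows too.

\paragraph{The case $\bw\ne0$.}
For $\eps=0$, the only pole of $W$ in $|x|<1$ is $x=0$, with the residue $\bw$. So $T_0(0)$ has the eigenvalues $1,e^{\pm2\pi|\bw|}$. For small $\eps$, the eigenvalues of $T_0$ are thus $1,\vartheta,\vartheta^{-1}$ with $|\vartheta|>1$. This proves part 1).

The eigenvectors for $\vartheta^{\pm1}$ are isotropic. The fixed vector $X(\eps)$ is orthogonal to both, so it is not isotropic, and we choose it holomorphic in $\eps$ with $\pair XX=1$. The two matrices in \eqref{comm} have simple spectrum, hence the same eigenlines. Since $T_+X$ is not isotropic, $T_+X=\pm X$, with a sign that does not depend on small $\eps$. If the sign is minus, then $e^{\pi i\kappa}=-1$, as required.

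Suppose that the sign is plus. We show that then $\rank b\le1$. Both $T_+$ and $T_-$ fix $X$. They act on an isotropic line orthogonal to $X$ by factors of moduli $e^{\pm\pi\Im\kappa}$. At $\eps=0$ the product of these factors is $e^{\pm2\pi|\bw|}$, so $|\Im\kappa|=|\bw|$. Now \eqref{kappa} gives
\[
|\Re\kappa|=|\bu|,\qquad |\pair\bu\bw|=|\bu|\,|\bw| .
\]
After a rotation we may therefore write $\bu=\nu\be_3$ and $\bw=\mu\be_3$, with $\mu\ne0$. For $\eps=0$ the vector $\be_3$ is a constant solution, and we may take $X(0)=\be_3$.

Let $\gamma(x,\eps)$ be the solution equal to $X(\eps)$ at $x=\infty$. It is single-valued for $|x|>|\eps|$, $x\ne\pm i$, and $\gamma(x,0)=\be_3$. So the function $f=\partial_\eps\gamma_+|_{\eps=0}$ is single-valued and holomorphic on the sphere without $0,\pm i$. By \eqref{cross} it satisfies
\begin{equation}\label{f}
f'+i\Big(\frac{\nu-\mu x}{x^2+1}+\frac\mu x\Big)f=\frac{i\,\bv_+}{x^2}.
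\end{equation}
The singularities of this equation are regular, so $f$ is rational.

The coefficient of $f$ has the residues $i\mu$ at $0$ and $(\pm\nu-i\mu)/2$ at $\pm i$. None of them is real. Hence, if $f$ has order $j$ at one of these points, the left-hand side of \eqref{f} has order exactly $j-1$ there. If $\bv_+\ne0$, it follows that $f$ vanishes at both $i$ and $-i$, while its only pole is a simple one at $0$. No rational function has these properties. Thus $\bv_+=0$, the vectors $\bu,\bv,\bw$ are parallel, and $\rank b\le1$, contrary to the assumption.

\paragraph{The case $\bw=0$.}
Now $\bu\times\bv\ne0$, and we may take $\kappa=|\bu|$. Write $\hat X$ for the operator $\gamma\mapsto X\times\gamma$. For $|x|\ge\rho$ we have
\[
W=\frac\bu{x^2+1}+\frac{\eps\bv}{x^2}+O(\eps^2).
\]
Let $\Phi(x)$ be the fundamental matrix for $\eps=0$ with $\Phi(\infty)=I$, continued along the positive real axis. It is holomorphic in $|x|<1$, and $\Phi(0)$ is a real rotation about $\bu$. Also $(\Phi^{-1})'(0)=\Phi(0)^{-1}\hat\bu$. Variation of constants gives
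\begin{equation}\label{T0}
T_0=I-\eps\oint\Phi^{-1}\hat\bv\,\Phi\,\frac{dx}{x^2}+O(\eps^2)=I\pm2\pi i\,\eps\,\hat\bd+O(\eps^2),
\end{equation}
where $\bd=\Phi(0)^{-1}(\bu\times\bv)$ is real, nonzero and orthogonal to $\bu$. So $T_0$ has an eigenvalue $1+2\pi|\bd|\eps+o(\eps)$, which proves part 1).

The terms of order $\eps^2$ in \eqref{comm} give $\bd\times T_+(0)\bd=0$. The matrix $T_+(0)$ is the rotation about $\bu$ through the angle $\pm\pi|\bu|$, so $\kappa$ is an integer. If $\kappa$ were even, all eigenvalues of $T_\pm$ would equal $1$. By Lemma \ref{group} we would have $T_\pm=I$ on $\cE$, and hence for all $\eps$. This contradicts \eqref{T0}. Therefore $\kappa$ is odd. \qed

\end{document}
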